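\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\caL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\eps{\epsilon}
\def\opq{\mathcal{O}^p(Q)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Ideals, uniqueness and rigidity for $L^p$ operator algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all closed ideals of the $L^p$-operator algebra $\cO^p(Q)$, for every countable oriented graph $Q$ and every $1\le p<\infty$. They are parametrized by a graded ideal of the Leavitt path algebra together with a proper closed ideal of $F^p(\Z)$ for each cycle without exits in the quotient. If every cycle of $Q$ has an exit, every contractive homomorphism from $\cO^p(Q)$ to a normed algebra that kills no vertex is isometric; for $p\ne2$ the hypothesis is necessary. We also prove that for $p\neq 2$ the abstract algebra underlying a simple $\cO^p(Q)$ determines the groupoid of $Q$ up to equivalence. In particular the Cuntz splice changes the algebra $\cO_2^p$. The same method shows that there is no isomorphism $\cO_2^p\otimes_p\cO_2^p\cong\cO_2^p$, isometric or not.
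\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $1\le p<\infty$ and a countable oriented graph $Q$. In \cite{CR}, Corti\~nas and Rodr\'iguez defined $\opq$ by completing the complex Leavitt path algebra $L_Q$ in the supremum of the seminorms coming from spatial $L^p$-representations. Their main theorem says that for $p\ne 2$, simplicity of $L_Q$ is equivalent to injectivity of all nonzero nondegenerate contractive $L^p$-representations of $\opq$. It was later shown to be equivalent to simplicity of $\opq$ as a Banach algebra \cite{CMR,BKM}. Here we find all the closed ideals of $\opq$, with no hypothesis on $Q$ or $p$.

Let $H\subset Q^0$ be hereditary and saturated. Let $B_H$ be the set of infinite emitters outside $H$ that emit a finite, nonzero number of edges with range outside $H$. A pair $(H,S)$ with $S\subset B_H$ is \emph{admissible}. Write $I(H,S)\subset\opq$ for the closed ideal generated by $H$ and the elements $v-\sum_{s(e)=v,\,r(e)\notin H}ee^*$ $(v\in S)$. Let $\cC(H,S)$ be the set of cycles $c$, one from each rotation class, such that $c$ has no vertex in $H$, all exits of $c$ end in $H$, and all infinite emitters on $c$ lie in $S$. Let $F^p(\Z)\subset\caL(\ell^p(\Z))$ be the closure of $\C[t,t^{-1}]$, where $t$ is the shift.

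\begin{thm}[Ideal theorem]\label{thm:idealintro}
Let $Q$ be a countable graph and $1\le p<\infty$.
\begin{itemize}
\item[i)] If $(H,S)$ is admissible and $c\in\cC(H,S)$ is based at $v$, then $t\mapsto c$ identifies $F^p(\Z)$ isometrically with the corner $v(\opq/I(H,S))v$.
\item[ii)] The closed ideals of $\opq$ are in bijection with the triples $(H,S,J)$, where $(H,S)$ is admissible and $J=(J_c)_{c\in\cC(H,S)}$ is a family of proper closed ideals of $F^p(\Z)$. The ideal $I(H,S,J)$ of a triple is the preimage of the closed ideal of $\opq/I(H,S)$ generated by the $J_c$.
\item[iii)] $I(H,S,J)\subset I(H',S',J')$ if and only if $I(H,S)\subset I(H',S')$ and $J_c\subset J'_c$ for all $c\in\cC(H,S)\cap\cC(H',S')$.
\item[iv)] $I(H,S,J)$ is gauge invariant if and only if every $J_c$ is zero.
\end{itemize}
\end{thm}

The simplicity theorems above are the case in which there are exactly two triples. The ideals of $F^p(\Z)$ cannot be removed from the statement, since this is the algebra of a single loop. Descriptions of this kind are known for $C^*(Q)$ \cite{HS} and for $L_Q$ \cite{Ra}. For $p\ne2$, ideals have been studied for spatial AF algebras \cite{PV}, for crossed products by residually topologically free actions \cite{BK}, and for $\ell^p$ uniform Roe algebras \cite{CD}.

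Theorem \ref{thm:idealintro} rests on a norm estimate for arbitrary continuous homomorphisms. Recall that $Q$ satisfies \emph{Condition (L)} if every cycle has an exit, and \emph{Condition (K)} if no vertex is the base of exactly one first-return path.

\begin{thm}[Uniqueness theorem]\label{thm:uniqintro}
Let $Q$ be a countable graph, $1\le p<\infty$, and $\phi$ a continuous homomorphism from $\opq$ to a normed algebra.
\begin{itemize}
\item[i)] If $Q$ satisfies (L) and $\phi(v)\ne0$ for all $v\in Q^0$, then $\|a\|\le\|\phi\|\,\|\phi(a)\|$ for all $a$. In particular $\phi$ is isometric if it is contractive.
\item[ii)] If $Q$ satisfies (K), then $\|a+\ker\phi\|\le\|\phi\|\,\|\phi(a)\|$ for all $a$.
\end{itemize}
The constant $\|\phi\|$ is optimal. For $p\neq2$, the conclusion of i) fails for every graph without (L), and that of ii) for every graph without (K), even if any constant is allowed.
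\end{thm}

For simple $L_Q$ and $\phi$ induced by a spatial representation, part i) is the uniqueness theorem of \cite{CR}, which extends that of Phillips for Cuntz algebras \cite{Ph}. Injectivity under Condition (L) is known from \cite{BKM,GT}. Gardella and Tinghammar \cite{GT} point out that they do not obtain an isometry, and they ask for a gauge-invariant uniqueness theorem. The latter is Corollary \ref{coro:gauge} below.

Our third theorem says how much of the groupoid $\cG_Q$ of $Q$ is remembered by a simple $\opq$. As in \cite{CR}, $M_\infty Q$ is the graph obtained by attaching an infinite head at each vertex, so that $L_{M_\infty Q}\cong M_\infty L_Q$.

\begin{thm}[Rigidity theorem]\label{thm:rigintro}
Let $1\le p<\infty$, $p\ne2$, and let $Q,Q'$ be countable graphs with $L_Q$ and $L_{Q'}$ simple. If $\opq\cong\cO^p(Q')$ as $\C$-algebras, then the groupoids $\cG_Q$ and $\cG_{Q'}$ are equivalent. Moreover, $\cO^p(M_\infty Q)\cong\cO^p(M_\infty Q')$ as $\C$-algebras if and only if these groupoids are equivalent.
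\end{thm}

We deduce that for $p\ne 2$ the algebra $\cO_2^p$ is not isomorphic to that of its Cuntz splice, in contrast with R{\o}rdam's theorem for $p=2$ \cite{Ro}. We also show that it is not isomorphic to $\cO_2^p\otimes_p\cO_2^p$. Choi, Gardella and Thiel \cite{CGT} recovered the groupoid from the \emph{isometric} isomorphism class, and so excluded an isometric isomorphism $\cO_2^p\otimes_p\cO_2^p\cong\cO_2^p$. Gardella and Gundelach \cite{GG} excluded unital contractive homomorphisms $\cO_2^p\otimes_p\cO_2^p\to\cO_2^p$. Those arguments use that contractive maps preserve the diagonal, which general isomorphisms do not. We do not prove that an isomorphism $\opq\cong\cO^p(Q')$ forces the groupoids to be isomorphic rather than just equivalent.

Section \ref{sec:grpd} sets up the groupoid model. In Section \ref{sec:quot} we compute the norm of $\opq/I(H,S)$. Theorem \ref{thm:uniqintro} is proved in Section \ref{sec:uniq} and Theorem \ref{thm:idealintro} in Section \ref{sec:ideal}. In Section \ref{sec:atoms} we show that bounded representations on $\ell^p$, $p\ne2$, are atomic over the diagonal. As a by-product, Proposition \ref{prop:pp'} strengthens the result of \cite{CR} on homomorphisms $\opq\to\cO^{p'}(Q')$. Section \ref{sec:rig} contains the proof of Theorem \ref{thm:rigintro}, for a wider class of groupoids, and its applications.

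\begin{nota}
Algebras are over $\C$ and ideals are two-sided. The exponent conjugate to $p$ is $q$. Conventions on graphs and spatial representations are those of \cite{CR}. We write $1_U$ for the characteristic function of $U$.
\end{nota}

\section{Graphs and groupoids}\label{sec:grpd}

By an \emph{ample groupoid} we mean a second countable, locally compact, Hausdorff \'etale groupoid $\cG$ whose unit space $X$ is totally disconnected. Its range and source maps are $\br,\bs$, and we put $\cG_x=\bs^{-1}(x)$ and $\cG|_V=\br^{-1}(V)\cap\bs^{-1}(V)$. \emph{Bisections} are always compact and open, and $B\cdot x$ is the image of $x\in\bs(B)$ under the bisection $B$. An arrow $g$ \emph{fixes} $x$ if $\br(g)=\bs(g)=x$. We call $x$ \emph{aperiodic} if its isotropy group is trivial, and \emph{periodic} otherwise. The groupoid is \emph{minimal} if all orbits are dense, and \emph{effective} if the interior of the isotropy is $X$. In an effective groupoid the aperiodic points are comeager, because the fixed set of a bisection disjoint from $X$ is closed and nowhere dense.

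Let $\cA(\cG)$ be the convolution algebra of locally constant, compactly supported functions. For $x\in X$, let $\lambda_x(a)\in\caL(\ell^p(\cG_x))$ have matrix $(a(gh^{-1}))_{g,h}$. Right translation by $g$ identifies $\lambda_{\br(g)}$ with $\lambda_{\bs(g)}$. The completion of $\cA(\cG)$ in the norm $\sup_x\|\lambda_x(a)\|$ is $F^p_\lambda(\cG)$. It contains $C_0(X)$ isometrically, and its elements are functions in $C_0(\cG)$ for which the same matrix formula holds.

\begin{lem}\label{lem:excise}
If no element of a compact set $K\subset\cG$ fixes $x$, then $K\cap\cG|_V=\emptyset$ for all small compact open $V\owns x$. If $x$ is aperiodic and $a\in F^p_\lambda(\cG)$, then $\|1_Va1_V-a(x)1_V\|\to0$ as $V$ shrinks to $x$.
\end{lem}
\begin{proof}
The compact set $(\br,\bs)(K)$ misses $(x,x)$, which gives the first assertion. For the second, approximate $a$ by $a_0\in\cA(\cG)$ and take $K=\supp(a_0)\setminus X$.
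\end{proof}

Now let $X$ be the space of paths in $Q$ that are infinite or end at a singular vertex. For finite paths $\alpha,\beta$ with the same range, put $Z(\alpha)=\alpha X$ and
\[
Z(\alpha,\beta)=\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in Z(r(\alpha))\}.
\]
The union of the $Z(\alpha,\beta)$ is the ample groupoid $\cG=\cG_Q$. Finite differences of these sets form a basis of its topology, and every nonempty open subset of $X$ contains some $Z(\alpha)$. Isotropy groups are trivial or infinite cyclic. We identify $L_Q$ with $\cA(\cG)$ via $\alpha\beta^*\mapsto1_{Z(\alpha,\beta)}$ \cite{CS}. This algebra is simple if and only if $\cG$ is minimal and effective \cite{BCFS}. For $g=(x,n,y)$ we write $|g|=n$. The gauge action of $z\in\T$ multiplies $a(g)$ by $z^{|g|}$.

By \cite{CMMS}, admissible pairs correspond bijectively to closed invariant subsets of $X$, via
\[
Y(H,S)=\{x\in X: x\text{ has no vertex in }H\text{ and does not end at a vertex of }S\}.
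\]
One has $v\in H$ if and only if $Z(v)$ misses $Y(H,S)$. For closed invariant $Y$, let $I_Y\subset\opq$ be the closure of $\{a\in L_Q:a=0\text{ on }\cG|_Y\}$. The generators of $I(H,S)$ are characteristic functions of compact open sets whose saturations cover exactly the complement of $Y(H,S)$. Hence $I(H,S)=I_{Y(H,S)}$. Put
\[
P(Y)=\{x\in Y:x\text{ is periodic and isolated in }Y\},\qquad Y'=Y\setminus P(Y).
\]
The set $Y'$ is again closed and invariant.

\begin{lem}\label{lem:periodic}
\begin{itemize}
\item[i)] The elements of a compact subset of $\cG\setminus X$ fix only finitely many points in all. In particular there are only countably many periodic points.
\item[ii)] Let $Y=Y(H,S)$. The points $c^\infty$, $c\in\cC(H,S)$, form a set of representatives of the orbits in $P(Y)$, and $Z(s(c))\cap Y=\{c^\infty\}$.
\item[iii)] Condition (L) holds if and only if $P(X)=\emptyset$. Condition (K) holds if and only if $P(Y)=\emptyset$ for all closed invariant $Y$.
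\end{itemize}
\end{lem}
\begin{proof}
i) Cover the set by finitely many $Z(\alpha,\beta)$ with $\alpha\ne\beta$. The equation $\alpha x=\beta x$ has at most one solution.

ii) Let $c\in\cC(H,S)$. A path of $Y$ starting at $s(c)$ cannot leave $c$ and cannot end on $c$, so it is $c^\infty$. Conversely, an orbit in $P(Y)$ contains a point $\gamma^\infty$ with $\gamma$ a closed path, and $Z(\gamma^n)\cap Y=\{\gamma^\infty\}$ for large $n$. By invariance, for each vertex $w$ of $\gamma$ the set $Z(w)\cap Y$ consists of a single infinite path. Thus $w$ emits exactly one edge with range outside $H$, and $w\in S$ if $w$ is an infinite emitter. So $\gamma$ is a power of a rotation of some $c\in\cC(H,S)$. Distinct such cycles give distinct orbits.

iii) The cycles in $\cC(\emptyset,\emptyset)$ are those without exits. Any $c\in\cC(H,S)$ is the only first-return path at its base. Conversely, suppose $c$ is the only first-return path at $v$. Then $c^\infty$ is the only point of its orbit in $Z(v)$, so it is isolated in its orbit closure.
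\end{proof}

Let $\rho:L_Q\to\caL(L^p(\Omega))$ be spatial. For compact open $U\subset X$, $\rho(1_U)$ is multiplication by the characteristic function of a set $\Omega_U$, and $U\mapsto\Omega_U$ preserves the Boolean operations. A bisection $B$ is a finite disjoint union of basic ones. Hence $\rho(1_B)$ maps $L^p(\Omega_{\bs(B)})$ isometrically onto $L^p(\Omega_{\br(B)})$ and kills the complementary summand. In particular $\|f\|\le\|f\|_\infty$ for $f\in L_Q$ supported on a bisection.

\begin{lem}\label{lem:rowcol}
Let $B_1,\dots,B_N$ be bisections and let $w_i>0$ satisfy $\sum_iw_i1_{\br(B_i)}\le1$. For spatial $\rho$, the following operators between $L^p(\Omega)$ and $\ell^p_N(L^p(\Omega))$ are contractions:
\[
R\zeta=\bigl(w_i^{1/p}\rho(1_{B_i^{-1}})\zeta\bigr)_i,\qquad R'(\zeta_i)_i=\sum_iw_i^{1/q}\rho(1_{B_i})\zeta_i.
\]
In particular, if the $B_i$ have disjoint ranges, then for $\xi,\eta\in\C^N$ we have, in $\opq$,
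\begin{equation}\label{rowcol}
\Bigl\|\sum_i\xi_i1_{B_i}\Bigr\|\le\|\xi\|_p,\qquad\Bigl\|\sum_i\eta_i1_{B_i^{-1}}\Bigr\|\le\|\eta\|_q.
\end{equation}
\end{lem}
\begin{proof}
Put $\Omega_i=\Omega_{\br(B_i)}$, so that $\sum_i w_i1_{\Omega_i}\le 1$. Then $\|R\zeta\|^p=\int\sum_iw_i1_{\Omega_i}|\zeta|^p\le\|\zeta\|^p$. By H\"older's inequality, $|R'(\zeta_i)|^p\le\sum_i|\rho(1_{B_i})\zeta_i|^p$ pointwise. For \eqref{rowcol} take all $w_i=1$.
\end{proof}

\section{The norm of a quotient}\label{sec:quot}

Each $\lambda_x$ is spatial, so it extends contractively to $\opq$. For closed invariant $Y\subset X$, put $\|a\|_Y=\sup_{x\in Y}\|\lambda_x(a)\|$. The proof below adapts the usual approximate factorization through matrices for amenable groupoids \cite{ADR}. The case $Y=X$ also follows from \cite{GL,BKM}.

\begin{prop}\label{prop:quot}
For all $a\in\opq$ we have $\|a+I_Y\|=\|a\|_Y$. In particular $\opq=F^p_\lambda(\cG_Q)$, and $I_Y$ consists of the elements vanishing on $\cG|_Y$.
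\end{prop}
\begin{proof}
The inequality $\ge$ holds because $\lambda_x(I_Y)=0$ for $x\in Y$. For the other we may assume that $a=\sum_\nu t_\nu\alpha_\nu\beta_\nu^*\in L_Q$. Let $F$ be the finite set of edges occurring in the $\alpha_\nu,\beta_\nu$, and let $l$ be the largest length of these paths. Let $X_0$ be the union of the sets $Z(s(\alpha_\nu))$ and $Z(s(\beta_\nu))$.

For $x\in X_0$ and $j\ge0$ write $x=\mu x'$, where $\mu$ is the longest initial segment of $x$ that has length at most $j$ and all its edges in $F$. Put $g_j(x)=(x,|\mu|,x')$. For fixed $j$, the path $\mu$ is a locally constant function of $x$. Fix $n>l$ and define
\[
w(g)=\tfrac1n\,\#\{0\le j<n: g=g_j(\br(g))\}\quad\text{if }\br(g)\in X_0,
\]
and $w(g)=0$ otherwise. Then $w\in\cA(\cG)$. Write $w=\sum_{i=1}^Nw_i1_{B_i}$ with disjoint bisections $B_i$ and $w_i>0$. By construction $\sum_iw_i1_{\br(B_i)}=1_{X_0}$.

For a locally constant, compactly supported $m:X\to M_N=\caL(\ell^p_N)$, put
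\[
\Psi(m)=\sum_{i,k}w_i^{1/q}w_k^{1/p}\,1_{B_i}m_{ik}1_{B_k^{-1}}.
\]
In a spatial representation we have $\rho(\Psi(m))=R'\,(\rho(m_{ik}))_{i,k}\,R$. The middle factor is an $\ell^p$-direct sum of amplifications of values of $m$. So Lemma \ref{lem:rowcol} gives $\|\Psi(m)\|\le\sup_y\|m(y)\|$.

Choose $m$ as follows. If there are $b_i\in B_i$ and $b_k\in B_k$ with source $y$, let $m_{ik}(y)=a(b_ib_k^{-1})$; otherwise let $m_{ik}(y)=0$. Since the $B_i$ are disjoint, $m(y)$ is a compression of $\lambda_y(a)$ padded with zeros. Hence the compact open set $U=\{y:\|m(y)\|>\|a\|_Y\}$ misses $Y$. Thus $\Psi(1_Um)\in I_Y$, and
\begin{equation}\label{psim}
\|\Psi(m)+I_Y\|\le\|\Psi(m-1_Um)\|\le\|a\|_Y.
\end{equation}

On the other hand $\Psi(m)(h)=\theta(h)a(h)$, where $\theta(h)=\sum_gw(hg)^{1/q}w(g)^{1/p}$. The sum is over those $g$ with $\br(g)=\bs(h)$ and $w(g)w(hg)>0$. We have
\[
\sum_g\min\{w(hg),w(g)\}\le\theta(h)\le1.
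\]
If $h=(\alpha_\nu x,|\alpha_\nu|-|\beta_\nu|,\beta_\nu x)$, then $h\,g_{|\beta_\nu|+j}(\beta_\nu x)=g_{|\alpha_\nu|+j}(\alpha_\nu x)$ for all $j\ge0$. So $\theta\ge1-l/n$ on $Z(\alpha_\nu,\beta_\nu)$, and therefore $\|a-\Psi(m)\|\le\frac ln\sum_\nu|t_\nu|$. Combine this with \eqref{psim} and let $n\to\infty$.
\end{proof}

For $x\in P(Y)$, choose a compact open $V$ with $V\cap Y=\{x\}$, and let $e_x\in\opq/I_Y$ be the class of $1_V$. It does not depend on $V$.

\begin{coro}\label{coro:corner}
Let $Y=Y(H,S)$ and $A=\opq/I_Y$.
\begin{itemize}
\item[i)] If $c\in\cC(H,S)$ and $x=c^\infty$, then $e_x$ is the class of $s(c)$, and $t\mapsto c$ defines an isometric isomorphism $F^p(\Z)\cong e_xAe_x$.
\item[ii)] If $x,y\in P(Y)$ lie in different orbits, then $e_xAe_y=0$.
\item[iii)] The finite sums of distinct $e_x$ form a contractive approximate unit of $I_{Y'}/I_Y$.
\end{itemize}
\end{coro}
\begin{proof}
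By Proposition \ref{prop:quot}, $A$ is the completion of $\cA(\cG|_Y)$ in the norm $\|\ \|_Y$, and $e_x\cA(\cG|_Y)e_y$ consists of the finitely supported functions on the arrows from $y$ to $x$. This gives ii).

For $x=c^\infty$, the isotropy group is generated by $(x,|c|,x)$. The group algebra is killed by $\lambda_y$ unless $y$ is in the orbit of $x$, and $\lambda_x$ restricts on it to the regular representation plus a zero summand. Together with Lemma \ref{lem:periodic}, this gives i).

An element of $\cA(\cG|_Y)$ vanishing on $\cG|_{Y'}$ has compact, hence finite, support in the discrete space $\cG|_{P(Y)}$. This gives iii).
\end{proof}

\section{A uniqueness theorem}\label{sec:uniq}

For a closed ideal $I\subset\opq$, put
\[
Y_I=\{x\in X:1_V\notin I\text{ for every compact open }V\owns x\}.
\]
This set is closed. It is invariant because $1_{\br(B)}=1_B1_{\bs(B)}1_{B^{-1}}$. By compactness, $1_V\in I$ whenever $V$ misses $Y_I$, so $I_{Y_I}\subset I$. If $I$ contains no vertex, then it contains no $\alpha\alpha^*$, and so $Y_I=X$.

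\begin{thm}\label{thm:estimate}
Let $\phi$ be a continuous homomorphism from $\opq$ to a normed algebra, and let $Y=Y_{\ker\phi}$. Then
\[
\|a\|_{Y'}\le\|\phi\|\,\|\phi(a)\|\qquad(a\in\opq).
\]
In particular $I_Y\subset\ker\phi\subset I_{Y'}$.
\end{thm}

The last assertion is an $L^p$ analogue of the sandwiching of ideals in \cite{BCS}. The proof uses the following lemma.

\begin{lem}\label{lem:compress}
Let $Y$ be closed and invariant, $x\in Y'$, $a\in L_Q$ and $\eps>0$. There are $u,w\in L_Q$ of norm at most $1$, a compact open set $V$ meeting $Y$, and $\tau\in\C$, such that
\[
uaw=\tau1_V,\qquad|\tau|\ge\|\lambda_x(a)\|-\eps.
\]
\end{lem}
\begin{proof}
Choose distinct $g_1,\dots,g_N\in\cG_x$ and $\xi,\eta\in\C^N$ with $\|\xi\|_p=\|\eta\|_q=1$, so that $\tau=\sum_{i,j}\eta_ia(g_ig_j^{-1})\xi_j$ satisfies the inequality. Choose disjoint bisections $B_i\owns g_i$ with a common source $V_0$, so small that $a$ is constant on each $B_iB_j^{-1}$. Let $K$ be the compact set of nonunits in $\bigcup_{i,j}B_i^{-1}(X\cup\supp a)B_j$.

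Some $y\in V_0\cap Y$ is fixed by no element of $K$. Indeed, if $x$ is aperiodic we take $y=x$. Otherwise $V_0\cap Y$ is infinite, and Lemma \ref{lem:periodic} i) applies. By Lemma \ref{lem:excise} there is a compact open $V$ with $y\in V\subset V_0$ and $K\cap\cG|_V=\emptyset$.

Replace each $B_i$ by $B_iV$. For $i\ne j$ the set $B_i^{-1}B_j$ contains no unit, so it is now empty. Thus the $B_i$ have disjoint ranges. Likewise $1_{B_i^{-1}}a1_{B_j}$ is supported on units, so it equals $a(g_ig_j^{-1})1_V$. By \eqref{rowcol}, we may take $u=\sum_i\eta_i1_{B_i^{-1}}$ and $w=\sum_j\xi_j1_{B_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
By density we may assume $a\in L_Q$. Let $x\in Y'$ and apply Lemma \ref{lem:compress}. We have $\phi(1_V)\ne0$, and
\[
\tau^{k+1}\phi(1_V)=\phi(ua)\bigl(\phi(wu)\phi(a)\bigr)^k\phi(w)\qquad(k\ge1).
\]
Taking norms and $k$-th roots, we get $|\tau|\le\|\phi(wu)\|\,\|\phi(a)\|\le\|\phi\|\,\|\phi(a)\|$. This proves the estimate. The inclusion $\ker\phi\subset I_{Y'}$ then follows from Proposition \ref{prop:quot}.
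\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqintro}]
Let $Y=Y_{\ker\phi}$. By Lemma \ref{lem:periodic} iii), we have $Y'=Y=X$ in case i), and $Y'=Y$ in case ii). Both assertions follow from Theorem \ref{thm:estimate} and Proposition \ref{prop:quot}.

If $Q$ has two vertices joined by one edge, then $\opq=\caL(\ell^p_2)$. Conjugation by $\operatorname{diag}(\kappa,1)$, $\kappa\ge1$, has norm $\kappa$ and divides the matrix unit $E_{2,1}$ by $\kappa$. So the constant is optimal.

Finally let $p\ne2$ and suppose $P(Y)\ne\emptyset$. By Lemma \ref{lem:periodic} iii), it suffices to find a contractive $\phi$ with kernel $I_Y$ that is not bounded below on $\opq/I_Y$. For an orbit $o\subset Y$ and $z\in\T$, define a spatial representation on $\ell^p(o)$ by
\[
\pi_{o,z}(a)\delta_y=\sum_{g\in\cG_y}z^{|g|}a(g)\delta_{\br(g)}\qquad(a\in L_Q).
\]
Let $\phi$ be the $\ell^p$-direct sum of all the $\pi_{o,z}$. For $a\in\opq$, the $(y',y)$ entry of $\pi_{o,z}(a)$ is continuous in $z$, and its Fourier coefficients are the values of $a$ on the arrows from $y$ to $y'$. Hence $\ker\phi=I_Y$.

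On a corner $F^p(\Z)$ as in Corollary \ref{coro:corner}, we have $\|\phi(f)\|=\sup_{\T}|f|$. For $n$ a power of $2$, the Rudin--Shapiro polynomial $f$ has $n$ coefficients $\pm1$ and $\sup_\T|f|\le\sqrt{2n}$. Applying $f$ and its transpose to $\delta_0$ shows that $\|f\|_{F^p(\Z)}\ge n^{1/\min\{p,q\}}$. Since $\min\{p,q\}<2$, $\phi$ is not bounded below.
\end{proof}

\section{An ideal theorem}\label{sec:ideal}

\begin{proof}[Proof of Theorem \ref{thm:idealintro}]
Part i) is Corollary \ref{coro:corner} i). For $c\in\cC(H,S)$, write $e_c=e_{c^\infty}$.

\emph{Every closed ideal comes from a triple.} Let $I$ be a closed ideal, $Y=Y_I=Y(H,S)$, and $\bar I=I/I_Y$. Put $J_c=e_c\bar Ie_c$. This is a closed ideal of $F^p(\Z)$, and it is proper because $c^\infty\in Y_I$. Theorem \ref{thm:estimate}, applied to the quotient map by $I$, gives $I\subset I_{Y'}$. So by Corollary \ref{coro:corner} iii), each $b\in\bar I$ is a limit of finite sums of elements $e_xbe_y$ with $x,y\in P(Y)$.

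Such an element is zero unless $x$ and $y$ lie in the orbit of the same $c^\infty$. In that case choose bisections $B$ and $D$ that move $c^\infty$ to $x$ and to $y$. Then
\[
e_xbe_y=1_B\,(e_c1_{B^{-1}}b1_De_c)\,1_{D^{-1}},
\]
and the middle factor lies in $J_c$. Hence $I=I(H,S,J)$.

\emph{The ideal determines the triple.} Let $I=I(H,S,J)$ and $Y=Y(H,S)$. By Corollary \ref{coro:corner} ii), $e_c(I/I_Y)e_c=J_c$. It remains to check that $Y_I=Y$. From $I_Y\subset I\subset I_{Y'}$ we get $Y'\subset Y_I\subset Y$. If $1_V\in I$ for some $V\owns c^\infty$, then $e_c=e_c1_Ve_c\in J_c$, which is impossible because $J_c$ is proper. So every $c^\infty$ lies in $Y_I$, and by invariance $P(Y)\subset Y_I$. This proves ii).

For iii), put $Y_1=Y(H,S)$ and $Y_2=Y(H',S')$. Each of the two conditions implies $Y_2\subset Y_1$, so assume this. Consider the map $\opq/I_{Y_1}\to\opq/I_{Y_2}$ and a cycle $c\in\cC(H,S)$. If $c^\infty\notin Y_2$, the map kills $e_c$. Otherwise $c^\infty\in P(Y_2)$, so $c\in\cC(H',S')$, and the map is the identity on the corner $F^p(\Z)$. Now iii) follows by looking at generators.

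For iv), note that $I_Y$ is gauge invariant and that $z\in\T$ acts on the corner at $c$ by $t\mapsto z^{|c|}t$. A nonzero closed ideal of $F^p(\Z)$ that is invariant under rotations contains a nonzero Fourier component of one of its elements. That component is a multiple of some $t^n$, hence invertible. So a gauge-invariant ideal has all $J_c=0$. The converse is clear.
\end{proof}

\begin{coro}\label{coro:K}
All closed ideals of $\opq$ are gauge invariant if and only if $Q$ satisfies (K). In that case $I\mapsto I\cap L_Q$ is an isomorphism onto the lattice of ideals of $L_Q$, and every quotient of $\opq$ by a closed ideal is isometrically representable on an $L^p$-space.
\end{coro}
\begin{proof}
The first assertion follows from Theorem \ref{thm:idealintro} and Lemma \ref{lem:periodic}, because $F^p(\Z)$ has nonzero proper closed ideals. Under (K), the ideals of $L_Q$ are exactly those generated by admissible pairs \cite{AAS}. By Proposition \ref{prop:quot} these are the $I_Y\cap L_Q$, and $\bigoplus_{x\in Y}\lambda_x$ is isometric on $\opq/I_Y$.
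\end{proof}

\begin{coro}[Gauge-invariant uniqueness]\label{coro:gauge}
A continuous homomorphism from $\opq$ to a normed algebra is injective if its kernel is gauge invariant and contains no vertex.
\end{coro}
\begin{proof}
The kernel is some $I(H,S)$ with $H=\emptyset$, and $B_\emptyset=\emptyset$.
\end{proof}

Here injectivity cannot be improved to isometry when $p\ne2$ and (L) fails. The homomorphism built at the end of Section \ref{sec:uniq}, with $Y=X$, is a counterexample.

\section{Representations on \texorpdfstring{$\ell^p$}{lp}}\label{sec:atoms}

In this section $\cG$ is any ample groupoid, $X$ is its unit space, and $\ell^r$ is taken over a countable set. The first lemma is classical \cite{Ros}; we recall the proof.

\begin{lem}\label{lem:compact}
If $1\le r<2$, every bounded operator $T:C_0(X)\to\ell^r$ is compact.
\end{lem}
\begin{proof}
Let $r'>2$ be the conjugate exponent. If $T$ is not compact, there are $\delta>0$ and disjointly supported unit vectors $\eta_j\in\ell^{r'}$ with $\|T^*\eta_j\|\ge\delta$. The space of measures has cotype $2$, so the average of $\|\sum_{j\le n}\pm T^*\eta_j\|$ over all signs is at least a constant times $\delta\sqrt n$. But each of these norms is at most $\|T\|n^{1/r'}$.
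\end{proof}

\begin{lem}\label{lem:atomic}
Let $1\le r<\infty$, $r\ne2$, and let $\pi:C_0(X)\to\caL(\ell^r)$ be a bounded homomorphism. As a compact open set $V$ shrinks to $x$, $\pi(1_V)$ converges strongly to an idempotent $P_x$. These idempotents are pairwise orthogonal, and $\pi(1_U)=\sum_{x\in U}P_x$ strongly for every compact open $U$.
\end{lem}
\begin{proof}
Since $\ell^r$ is weakly sequentially complete, $\pi$ is integration against a strongly countably additive, idempotent-valued Borel measure $E$ \cite[XVII.2]{DS}. Thus $P_x=E(\{x\})$ is the required limit. By separability, $D=\{x:P_x\ne0\}$ is countable. We must show that $E(X\setminus D)=0$. Transposing if necessary, we may assume $r<2$.

Let $\xi$ be in the range of $E(X\setminus D)$. The coordinates of $E(\cdot)\xi$ are measures without point masses. If they all vanish, then $\xi=0$. Otherwise they are absolutely continuous with respect to one nonatomic probability measure $\nu$. Choose Borel functions $f_n:X\to\{\pm1\}$ tending to $0$ weak$^*$ in $L^\infty(\nu)$, and put $E_n=\int f_n\,dE$. Then $E_n\xi\to0$ coordinatewise.

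The vectors $E_n\xi$ lie in the closure of $\{\pi(f)\xi:\|f\|_\infty\le1\}$, which is compact by Lemma \ref{lem:compact}. So $E_n\xi\to0$ in norm. Since $\xi=E_n^2\xi$ and $\|E_n\|\le\|\pi\|$, we get $\xi=0$.
\end{proof}

Suppose now that $\pi$ is a bounded representation of $F^p_\lambda(\cG)$ on $\ell^r$, $r\ne2$. For $g\in\cG_x$ and a bisection $B\owns g$, the operator $T_g=\pi(1_B)P_x$ is the strong limit of $\pi(1_{BV})$ as $V$ shrinks to $x$. Hence it depends only on $g$, and
\[
\|T_g\|\le\|\pi\|,\qquad T_x=P_x,\qquad T_{g}T_h=T_{gh}.
\]
Moreover
\begin{equation}\label{entries}
P_{z}\pi(a)P_x=\sum_{g\in\cG_x,\ \br(g)=z}a(g)T_g\qquad(a\in\cA(\cG)).
\end{equation}
If $x$ is aperiodic, the sum has at most one term, and \eqref{entries} extends by continuity to all $a\in F^p_\lambda(\cG)$.

The next result is proved in \cite{CR} for $L_Q$ purely infinite simple, under restrictions on $Q'$ or on the exponents.

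\begin{prop}\label{prop:pp'}
Let $Q,Q'$ be countable graphs with $L_Q$ simple and infinite dimensional, and let $p\ne p'$ in $[1,\infty)$. Then every continuous homomorphism $\opq\to\cO^{p'}(Q')$ is zero.
\end{prop}
\begin{proof}
Otherwise, Proposition \ref{prop:quot} gives a nonzero bounded representation $\pi$ of $\opq$ on $\ell^{p'}$. It is injective by Theorem \ref{thm:idealintro}. All orbits of $\cG_Q$ are infinite, since a minimal effective groupoid with a finite orbit is finite. Choose $x\in X$; if $p'\ne2$, choose it with $P_x\ne0$. Let $g_1,g_2,\dots\in\cG_x$ have distinct ranges.

Given $n$, choose bisections $B_i\owns g_i$ $(i\le n)$ with disjoint ranges and a common source $V$. Let $\zeta$ be a unit vector in the range of $\pi(1_V)$. The two inequalities \eqref{rowcol} give
\[
\|\pi\|^{-1}\|\xi\|_p\le\Bigl\|\sum_{i\le n}\xi_i\pi(1_{B_i})\zeta\Bigr\|\le\|\pi\|\,\|\xi\|_p.
\]
If $p'=2$, the spaces $\ell^p_n$ are thus uniformly Euclidean, so $p=2$. If $p'\ne2$, take a single $\zeta$ in the range of $P_x$ for all $n$. Then the $T_{g_i}\zeta$ span a copy of $\ell^p$ in $\ell^{p'}$, so $p=p'$. Both cases are contradictions.
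\end{proof}

\section{A rigidity theorem}\label{sec:rig}

Most of this section is devoted to the following result.

\begin{thm}\label{thm:rig}
Let $1\le p<\infty$, $p\ne2$. Let $\cG$ and $\cH$ be minimal effective ample groupoids with unit spaces $X$ and $Y$. Assume that both have abelian isotropy groups and countably many periodic points. If $F^p_\lambda(\cG)\cong F^p_\lambda(\cH)$ as $\C$-algebras, then $\cG|_V\cong\cH|_W$ for some nonempty compact open sets $V\subset X$ and $W\subset Y$.
\end{thm}

We shall send $y\in Y$ to a point of $X$ with which it shares a large matrix coefficient, after localizing by a Baire category argument. Both ideas come from the rigidity theory of uniform Roe algebras \cite{SW,BF,BV}.

We begin with two reductions, valid for any minimal effective ample groupoids. First, $F^p_\lambda(\cH)$ is semisimple. Indeed, a nonzero ideal contains an element $b$ with $b(y)\ne0$ at some aperiodic unit $y$. By Lemma \ref{lem:excise}, $1_Wb1_W$ is invertible in its corner for some $W\owns y$, so the ideal contains a nonzero idempotent. By Johnson's theorem \cite{J}, every algebra isomorphism $\Phi:F^p_\lambda(\cG)\to F^p_\lambda(\cH)$ is therefore bicontinuous. Second, for $p>1$, composition with $g\mapsto g^{-1}$ is an isometric anti-isomorphism $F^p_\lambda(\cG)\to F^q_\lambda(\cG)$. So we may assume $p<2$.

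In Lemma \ref{lem:generic} and Proposition \ref{prop:local} we assume only the following:
\begin{itemize}
\item $1\le p<2$, and $\Phi$ is an isomorphism with $\|\Phi\|,\|\Phi^{-1}\|\le C$;
\item $\cG$ and $\cH$ are minimal and effective, and $Y$ has no isolated points;
\item $\cG$ has abelian isotropy groups and countably many periodic points.
\end{itemize}
For $y\in Y$ put $\pi_y=\lambda_y\Phi$, and let $P_x^y$ be its idempotents from Lemma \ref{lem:atomic}. For compact open $U\subset X$ and $x\in X$, put
\[
\mu_y(U)=\Phi(1_U)(y),\qquad\mu_y(x)=(P^y_x\delta_y)(y)=\lim_{U\downarrow x}\mu_y(U).
\]
The function $y\mapsto\mu_y(U)$ is continuous. Since $\pi_y$ is nondegenerate,
\begin{equation}\label{mass}
\sum_{x\in X}\mu_y(x)=1.
\end{equation}
Define $\mu'_x(y)$ in the same way from $\Phi^{-1}$.

\begin{lem}\label{lem:generic}
\begin{itemize}
\item[i)] If $y$ is aperiodic, then the points $x$ with $P^y_x\ne0$ lie in a single orbit, and each $P_x^y$ has rank at most one.
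\item[ii)] For each $x\in X$, we have $\mu_y(x)=0$ for a comeager set of $y$.
\item[iii)] If $x$ and $y$ are aperiodic and $\mu'_x(y)\ne0$, then $\mu_y(x)=\mu'_x(y)$.
\end{itemize}
\end{lem}
\begin{proof}
i) As $W$ shrinks to $y$, $\lambda_y(1_W)$ converges strongly to the projection onto $\C\delta_y$. So the strong closure of $\pi_y(\cA(\cG))$ contains all matrix units, and equals $\caL(\ell^p(\cH_y))$. By \eqref{entries}, $P^y_z\caL(\ell^p(\cH_y))P^y_x$ is zero if $x$ and $z$ are in different orbits, and is commutative if $x=z$.

ii) The function $y\mapsto\mu_y(x)$ is a pointwise limit of continuous functions, so its points of continuity are comeager. Fix an aperiodic $y_1$. The values of the function on the orbit of $y_1$ are the diagonal entries of $P_x^{y_1}$, which are summable by i). Every nonempty open set contains infinitely many points of this orbit. So the function vanishes at each point of continuity.

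iii) Let $P$ be the idempotent attached to $y$ by the representation $\lambda_x\Phi^{-1}$. By \eqref{entries} for $\cH$, we have $P\lambda_x(1_U)P=\mu_y(U)P$. Shrinking $U$ to $x$ gives $PeP=\mu_y(x)P$, where $e$ is the projection onto $\C\delta_x$. The $(x,x)$ entry of this identity reads $\mu_x'(y)^2=\mu_y(x)\mu'_x(y)$.
\end{proof}

\begin{prop}\label{prop:local}
There are a nonempty compact open $W\subset Y$ and a continuous groupoid homomorphism $\varphi:\cH|_W\to\cG$ such that:
\begin{itemize}
\item[i)] $\mu_y(\varphi(y))\ne0$ for all $y\in W$;
\item[ii)] $\varphi(y)$ is aperiodic for a comeager set of $y\in W$;
\item[iii)] if $y,y'\in W$ and $\varphi(y)=\varphi(y')$ is aperiodic, then $y=y'$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: localization.} Let $(K_n)$ be an increasing sequence of compact open sets with union $\cH$. Put
\[
\tau_n(y)=\sup\Bigl\{\Bigl(\sum_{h\in\cH_y\setminus K_n}|\Phi(f)(h)|^p\Bigr)^{1/p}:f\in C_0(X),\ \|f\|_\infty\le1\Bigr\}.
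\]
For fixed $f$, the expression in braces is a uniform limit of locally constant functions of $y$. So $\tau_n$ is lower semicontinuous. Lemma \ref{lem:compact}, applied to $f\mapsto\pi_y(f)\delta_y$, shows that $\tau_n(y)\to0$ for every $y$. By Baire's theorem, for each $\eps>0$ the union over $n$ of the interiors of the closed sets $\{\tau_n\le\eps\}$ is dense.

Choose $y_0$ in this dense open set for every rational $\eps>0$. We may also require that $y_0$ be aperiodic and, by Lemma \ref{lem:generic} ii), that $\mu_{y_0}(x)=0$ for all periodic $x$. By \eqref{mass} there is an aperiodic $x_0$ with $d:=|\mu_{y_0}(x_0)|/2>0$. Put $\kappa=d^2/(8C)$. Fix $\eps>0$ so small that, with $\eta=4C\eps/d$,
\begin{equation}\label{small}
\eta\le d/4,\qquad C\eps\le d^2/8,\qquad 2C^2(\eta+\eps)/d\le\kappa/2,\qquad 2C\eps/d<\kappa.
\end{equation}

By Lemma \ref{lem:excise}, there are $n$ and a compact open $W_0\owns y_0$ such that $\tau_n\le\eps$ on $W_0$ and $K_n\cap\cH|_{W_0}$ consists of units. Thus, for $y\in W_0$, compact open $U\subset X$, and $x\in X$,
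\begin{align}
\|\lambda_y(1_{W_0})\pi_y(1_U)\delta_y-\mu_y(U)\delta_y\|&\le\eps,\label{locU}\\
\|\lambda_y(1_{W_0})P_x^y\delta_y-\mu_y(x)\delta_y\|&\le\eps.\label{locx}
\end{align}
The second inequality is a limit of the first.

\emph{Step 2: the map on units.} Let $a=\Phi^{-1}(1_{W_0})$. By Lemma \ref{lem:excise}, there is a compact open $V\owns x_0$ with
\[
\|1_Va1_V-a(x_0)1_V\|\le\eps,\qquad|\mu_{y_0}(V)|>d.
\]
Let $W\subset W_0$ be a compact open neighborhood of $y_0$ on which $|\mu_y(V)|>d$. If $U,U'\subset V$ are disjoint and clopen, then $\|1_Ua1_{U'}\|\le\eps$. Hence $\|\pi_y(1_U)\lambda_y(1_{W_0})\pi_y(1_{U'})\|\le C\eps$, and \eqref{locU} gives
\begin{equation}\label{disj}
|\mu_y(U')|\,\|\pi_y(1_U)\delta_y\|\le2C\eps\qquad(y\in W).
\end{equation}

Fix $y\in W$, and call a clopen $U\subset V$ \emph{large} if $|\mu_y(U)|>d/2$. At least one of $U$ and $V\setminus U$ is large. By \eqref{disj}, if $U$ is disjoint from a large set, then
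\[
|\mu_y(U)|\le\|\pi_y(1_U)\delta_y\|\le\eta\le d/4.
\]
It follows that exactly one of $U$ and $V\setminus U$ is large, and that the sets which are not large are closed under clopen subsets and finite unions. So the large sets form an ultrafilter: they are the clopen neighborhoods of a unique point $\varphi(y)\in V$.

The map $\varphi$ is continuous, because $\varphi^{-1}(U)=\{y\in W:|\mu_y(U)|>d/2\}$ is open. Passing to limits, we get
\begin{equation}\label{peak}
|\mu_y(\varphi(y))|\ge d/2,\qquad\|P^y_z\delta_y\|\le\eta\quad(z\in V\setminus\{\varphi(y)\}).
\end{equation}
This proves i). Part ii) follows from i) and Lemma \ref{lem:generic} ii), since $\cG$ has only countably many periodic points.

\emph{Step 3: coefficients of bisections.} Let $B\subset\cH|_W$ be a bisection and $b=\Phi^{-1}(1_B)$. Let $h\in B$, $y=\bs(h)$, $x=\varphi(y)$ and $x'=\varphi(\br(h))$, and suppose that $x$ is aperiodic. Write $P_z=P_z^y$. By \eqref{locx},
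\begin{equation}\label{move}
\|\pi_y(b)P_x\delta_y-\mu_y(x)\delta_h\|\le\eps.
\end{equation}
Right translation by $h$ identifies $\pi_{\br(h)}$ with $\pi_y$ and sends $\delta_{\br(h)}$ to $\delta_h$. So \eqref{peak} gives $\|P_{x'}\delta_h\|\ge d/2$, and $\|P_z\delta_h\|\le\eta$ for $z\in V\setminus\{x'\}$. Also $d/(2C)\le\|T_g\delta_y\|\le C$ for $g\in\cG_x$, because $T_{g^{-1}}T_g=P_x$.

Apply $P_z$ to the vector in \eqref{move}, and use \eqref{entries} and \eqref{small}. For $z=x'$ we find
\[
\|P_{x'}\pi_y(b)P_x\delta_y\|\ge d^2/4-C\eps\ge d^2/8.
\]
So there is an arrow $g(h)$ from $x$ to $x'$, necessarily unique, and $|b(g(h))|\ge\kappa$. For any other $g\in\cG_x$ with $\br(g)\in V$, taking $z=\br(g)$ gives $|b(g)|\,d/(2C)\le C\eta+C\eps$. Thus
\begin{equation}\label{gap}
|b(g(h))|\ge\kappa,\qquad|b(g)|\le\kappa/2\quad(g\in\cG_x\setminus\{g(h)\},\ \br(g)\in V).
\end{equation}

We can now prove iii). Suppose $y\neq y'$ have the same aperiodic image $x$. Take for $B$ a compact open subset of $W$ containing $y$ but not $y'$. By \eqref{gap} with $h=y$, we have $|b(x)|\ge\kappa$. But \eqref{locx} at $y'$ gives $\|\pi_{y'}(b)P^{y'}_x\delta_{y'}\|\le\eps$. Applying $P^{y'}_x$, we get $|b(x)|\,d/2\le C\eps$, which contradicts \eqref{small}.

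\emph{Step 4: the map on arrows.} With $B$ and $b$ as in Step 3, put
\[
\Sigma=\{(h,g)\in B\times\cG:\bs(g)=\varphi(\bs(h)),\ \br(g)\in V\}.
\]
The projection $\Sigma\to B$ is a local homeomorphism. By ii), the set $B_0$ of those $h$ for which $\varphi(\bs(h))$ is aperiodic is dense in $B$. So its preimage is dense in $\Sigma$. By \eqref{gap} and continuity, $|b(g)|$ takes no value in $(\kappa/2,\kappa)$ on $\Sigma$.

Hence $\Gamma=\{(h,g)\in\Sigma:|b(g)|\ge\kappa\}$ is open in $\Sigma$. It is compact because $b\in C_0(\cG)$. Therefore the cardinality of the fibers of $\Gamma\to B$ is locally constant, and it equals $1$ over $B_0$. So $\Gamma$ is the graph of a continuous map $B\to\cG$ that extends $h\mapsto g(h)$.

The arrow $g(h)$ is determined by its source and range. So it does not depend on $B$, and it is multiplicative in $h$. By density, the extensions glue to a continuous homomorphism $\cH|_W\to\cG$ that agrees with $\varphi$ on units.
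\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
If $X$ has an isolated point, then $X$ is a single countable orbit of aperiodic points. Then $Y$ has an isolated point too, since otherwise Lemma \ref{lem:generic} ii) would contradict \eqref{mass}. In this case we take $V$ and $W$ to be singletons. By symmetry, we may now assume that neither space has isolated points.

Proposition \ref{prop:local}, applied to $\Phi$ and $\Phi^{-1}$, gives homomorphisms $\varphi:\cH|_W\to\cG$ and $\psi:\cG|_V\to\cH$. By minimality, after shrinking $V$ there is a bisection $B\subset\cH$ with $\psi(V)\subset\bs(B)$ and $\br(B)\subset W$. Define a continuous map
\[
\chi:V\to X,\qquad\chi(x)=\varphi(B\cdot\psi(x)).
\]
For a comeager set of $x\in V$, both $x$ and $y=\psi(x)$ are aperiodic. For such $x$ we have $\mu'_x(y)\ne0$, so $P_x^y\ne0$ by Lemma \ref{lem:generic} iii). Also $P^y_{\chi(x)}\ne0$, because $\pi_y$ is equivalent to $\pi_{B\cdot y}$. By Lemma \ref{lem:generic} i), $x$ and $\chi(x)$ are in the same orbit.

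Cover $\cG$ by countably many bisections $D$. The closed sets $\{x\in V\cap\bs(D):\chi(x)=D\cdot x\}$ cover a comeager subset of $V$, so one of them has interior. Shrinking $V$ and $D$, we may assume that $\bs(D)=V$ and $\chi(x)=D\cdot x$ on $V$.

Put $V_1=\br(D)$ and $W_1=\{y\in W:\varphi(y)\in V_1\}$; both are compact and open. Let $\sigma$ be the composite of conjugation by $D^{-1}$, the homomorphism $\psi$, and conjugation by $B$. Then $\sigma:\cG|_{V_1}\to\cH|_{W_1}$ is a continuous homomorphism, and $\varphi\sigma$ is the identity on $V_1$. By parts ii) and iii) of Proposition \ref{prop:local}, $\sigma\varphi$ is the identity on a dense subset of $W_1$, hence on $W_1$.

A continuous endomorphism that fixes all units fixes every arrow with aperiodic source, and these arrows are dense. So $\sigma$ and $\varphi$ are inverse isomorphisms between $\cG|_{V_1}$ and $\cH|_{W_1}$.
\end{proof}

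\begin{proof}[Proof of Theorem \ref{thm:rigintro}]
By Proposition \ref{prop:quot} and Lemma \ref{lem:periodic} i), Theorem \ref{thm:rig} applies to $\cG_Q$ and $\cG_{Q'}$. A minimal groupoid is equivalent to its restriction to any nonempty open set of units. This proves the first assertion.

By \cite{CRS}, $\cG_{M_\infty Q}$ is the product of $\cG_Q$ with the full equivalence relation on a countably infinite set, and two ample groupoids are equivalent if and only if these products are isomorphic. So the first assertion, applied to $M_\infty Q$ and $M_\infty Q'$, gives one direction of the second. Proposition \ref{prop:quot} gives the other, even with an isometric isomorphism.
\end{proof}

Let $\cR_2$ be the graph with one vertex and two loops, and write $A_Q$ for the adjacency matrix of $Q$. The Cuntz splice $\cR_{2-}$ of $\cR_2$ is the graph with matrix $\left(\begin{smallmatrix}2&1&0\\1&1&1\\0&1&1\end{smallmatrix}\right)$.

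\begin{coro}\label{coro:splice}
Let $p\ne2$, and let $Q,Q'$ be finite strongly connected graphs that have edges and are not cycles. If $\opq\cong\cO^p(Q')$ as $\C$-algebras, then the edge shifts of $Q$ and $Q'$ are flow equivalent, and $\det(1-A_Q)=\det(1-A_{Q'})$. In particular $\cO_2^p\not\cong\cO^p(\cR_{2-})$.
\end{coro}
\begin{proof}
For such graphs, stable isomorphism of the groupoids implies flow equivalence \cite{MM}, and flow equivalence preserves the determinant \cite{PS}. The determinants for $\cR_2$ and $\cR_{2-}$ are $-1$ and $1$.
\end{proof}

\begin{coro}\label{coro:tensor}
If $p\ne2$, then $\cO_2^p\otimes_p\cO_2^p$ and $\cO_2^p$ are not isomorphic as $\C$-algebras.
\end{coro}
\begin{proof}
Let $\cG=\cG_{\cR_2}$ and $\cH=\cG\times\cG$. The spatial tensor product is $F^p_\lambda(\cH)$ (cf.\ \cite{CGT}). Suppose the algebras are isomorphic. After the two reductions above, Proposition \ref{prop:local} applies and gives $\varphi:\cH|_W\to\cG$.

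We claim that $\varphi$ is injective on isotropy groups. If $\varphi(h)$ is a unit, then $\varphi$ maps some bisection $B\owns h$ into the units. By parts ii) and iii) of the proposition, $\br=\bs$ on a dense subset of $B$, hence on $B$. Since $\cH$ is effective, $h$ is a unit.

But $W$ contains a point with isotropy group $\Z^2$, whereas all isotropy groups of $\cG$ are cyclic.
\end{proof}

\end{document}
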